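\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{Recognition of Characters on Subgroups with Few Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex function on a group is the character of an $n$-dimensional representation as soon as this is true on every subgroup with $\lceil\log_2n\rceil+7$ generators. The bound is sharp up to the additive constant. The classical trace identity requires $n+1$ generators, and F.~Luo asked whether $n$ are enough. We show that they are, for every $n\geq2$.
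\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be an arbitrary group. A \emph{character of degree $n$} is the trace of a homomorphism $\Gamma\to GL(n,\CC)$. In this paper we find, up to an additive constant, how many elements of $\Gamma$ have to be examined at a time in order to recognize a character. For the fundamental group of a manifold, the problem is to recognize the traces of holonomies of a flat connection from their pullbacks to small graphs.

The intrinsic description of characters goes back to Frobenius \cite{Fr}. A character $f$ of degree $n$ satisfies
\begin{equation}\label{eq:Frobenius}
\sum_{\sigma\in S_{n+1}}\operatorname{sgn}(\sigma)\prod_{(i_1\dots i_l)}f(x_{i_1}\cdots x_{i_l})=0,
\end{equation}
where the product is over the cycles of $\sigma$. This identity generates all trace identities of $n\times n$ matrices \cite{Ra,Pr76}. Conversely, a class function with $f(1)=n$ which satisfies (\ref{eq:Frobenius}) is a character \cite{He,Pr87,Ta,Ro}. This fact underlies the method of pseudocharacters in number theory \cite{Wi,Ta,Ny}.

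It follows that characters of degree $n$ can be recognized on subgroups with $n+1$ generators. In his work on Grothendieck's reconstruction principle for surfaces, Luo proved that $SL(2)$ characters can be recognized on subgroups with two generators, and asked whether $n$ generators suffice for $GL(n,\CC)$, see \cite{Luo1,Luo2}. As far as we know, $n+1$ has remained the best general bound for $n\geq3$. For monoids this bound is optimal, so any improvement has to use inverses.

We say that $f:\Gamma\to\CC$ is a \emph{$k$-local character of degree $n$} if its restriction to every subgroup generated by at most $k$ elements is a character of degree $n$. Denote by $k(n)$ the least $k$ such that every $k$-local character of degree $n$, on any group, is a character. We prove the following.

\begin{theorem}\label{th:main}
For all $n\geq2$ we have $k(n)\leq n$ and
\begin{equation}\label{eq:main}
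\lfloor\log_2n\rfloor+1\;\leq\;k(n)\;\leq\;\lceil\log_2n\rceil+7.
\end{equation}
\end{theorem}

The growth of $k(n)$ is caused by roots of unity. If the eigenvalues of each element generate a torsion free group, five generators are enough in every degree.

To obtain the upper bound we cut the representation that we are looking for into pieces by idempotents of the group algebra. Each cut involves new elements of $\Gamma$, and a chain of cuts can have length $n-1$. After every cut, however, each piece can be described anew by about $\log_2n$ elements, so the number of generators does not accumulate. The use of idempotents follows the treatment of pseudocharacters in \cite{Ny,Ro}.

The paper is arranged as follows. In Section \ref{sec:local} we attach an algebra to a local character and give a criterion for it to be a character. In Section \ref{sec:isolating} we show that a constituent of an $n$-dimensional representation can be isolated by a subgroup with $\lceil\log_2n\rceil+4$ generators. Section \ref{sec:gluing} contains the gluing argument and the proof of (\ref{eq:main}). In Section \ref{sec:special} we prove that $k(n)\leq n$, which for small $n$ needs a separate argument, and treat the torsion free case. The conclusion lists some remaining questions.

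\section{Local Characters}\label{sec:local}

\subsection{The algebra of a local character}
We write $d(H)$ for the minimal number of generators of a group $H$. Fix a $k$-local character $f$ of degree $n$ on $\Gamma$, where $k\geq2$, and extend it linearly to $\CC\Gamma$. Then $f(ab)=f(ba)$, so
\[
I=\{a\in\CC\Gamma\;|\;f(ag)=0\ \text{for all}\ g\in\Gamma\}
\]
is a two-sided ideal. Put $A=\CC\Gamma/I$. The function $f$ descends to $A$, and the form $f(ab)$ on $A$ is nondegenerate. For a subgroup $H\subset\Gamma$ denote by $A_H$ the image of $\CC H$ in $A$.

If $d(H)\leq k$, there is a semisimple $H$-module $V_H$ with character $f|_H$, unique up to isomorphism. We denote the action by $\rho_H:\CC H\to\End V_H$ and its image by $S_H$. Thus
\[
V_H=\bigoplus_UU^{\oplus m_U},\qquad S_H=\prod_U\End U,
\]
where $U$ runs over the pairwise nonisomorphic irreducible constituents. If $H\subset K$ and both groups have at most $k$ generators, then the restriction of $V_K$ to $H$ has the same composition factors as $V_H$, because the characters agree. This restriction need not be semisimple.

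\begin{lemma}\label{lem:nilpotent}
Let $d(H)\leq k-1$. Then $\rho_H$ factors through $A_H$, and the kernel $N_H$ of $A_H\to S_H$ satisfies $N_H^n=0$. Moreover:
\begin{enumerate}
\item if $e\in A_H$ is a nonzero idempotent, then $f(e)$ is a positive integer;
\item if $a\in A_H$ and $\rho_H(a)$ is an idempotent, then some polynomial in $a$ is an idempotent with the same image in $S_H$;
\item if $\mathfrak b$ is a two-sided ideal of $A$ and $e\in\mathfrak b+N_H$ is an idempotent, then $e\in\mathfrak b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace form of $V_H$ is nondegenerate on $S_H$, so $I\cap\CC H$ lies in the kernel $J$ of $\rho_H$ on $\CC H$. For $g\in\Gamma$ the group $K=\langle H,g\rangle$ has at most $k$ generators. As an $H$-module, $V_K$ has a composition series of length at most $n$ whose factors are annihilated by $J$. Hence $J^n$ annihilates $V_K$ and $f(J^ng)=0$. Since $g$ is arbitrary, $J^n\subset I$, that is, $N_H^n=0$.

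A nonzero idempotent $e$ is not nilpotent, so $\rho_H(e)\neq0$, and $f(e)$ is the rank of $\rho_H(e)$. This gives (1). In (2) we have $(a^2-a)^n=0$, and we take a polynomial in $t$ congruent to $0$ modulo $t^n$ and to $1$ modulo $(t-1)^n$. In (3) the image of $e$ in $A/\mathfrak b$ is a nilpotent idempotent, so it is zero.
\end{proof}

\subsection{Elementary idempotents}

\begin{definition}
An idempotent $e\in A$ is \textbf{elementary} if $eAe=\CC e$ and $f(e)$ is a positive integer. We denote by $\fa$ the two-sided ideal of $A$ generated by all elementary idempotents.
\end{definition}

The condition $eAe=\CC e$ can be tested with two additional group elements. Recall that an idempotent of $S_K$ is \emph{primitive} if it has rank one on one constituent and vanishes on the others.

\begin{lemma}\label{lem:test}
Let $d(H)\leq k-2$, and let $e\in\CC H$ represent a nonzero idempotent of $A$. Suppose that for all $x,y\in\Gamma$ the element $\rho_K(e)$ is a primitive idempotent of $S_K$, where $K=\langle H,x,y\rangle$. Then $e$ is elementary.
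\end{lemma}

\begin{proof}
By Lemma \ref{lem:nilpotent}, $f(e)$ is a positive integer. Primitivity gives $\rho_K(exe)=c\,\rho_K(e)$ for a scalar $c$. Taking traces we find $c=f(ex)/f(e)$, which does not depend on $y$. Therefore $f((exe-ce)y)=0$ for all $y\in\Gamma$, and $exe=ce$ in $A$.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $\fa=A$, then $f$ is a character.
\end{proposition}

\begin{proof}
Let $e$ be elementary and $0\neq v\in Ae$. Choose $x\in A$ with $f(vx)\neq0$. Since $f(vx)=f(exv)$, the element $exv\in eAe$ is a nonzero multiple of $e$.

Suppose that $e'$ is also elementary and $e'Ae\neq0$. Taking $v\in e'Ae$ above, we see that $e\in Ae'A$ and that $eAe'\neq0$. By symmetry, $e'\in AeA$. Thus the ideals $AeA$ and $Ae'A$ either coincide or annihilate each other.

Write $1=z_1+\dots+z_s$, where $z_i\in Ae_iA$, the $e_i$ are elementary and the ideals $Ae_iA$ are distinct. Consider the left $A$-modules $V_i=Ae_i$. We have $z_i=\sum_jv_jw_j$, a finite sum with $v_j\in Ae_i$ and $w_j\in e_iA$. For $v\in V_i$,
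\[
v=z_iv=\sum_jv_j(w_jv),\qquad w_jv\in\CC e_i.
\]
Hence $V_i$ is finite dimensional.

The algebra $A$ is spanned by the products $a=vw$ with $v\in Ae_i$, $w\in e_iA$, $1\leq i\leq s$. Let $wv=ce_i$. Then $f(a)=cf(e_i)$. The element $a$ maps $V_i$ into $\CC v$ and $av=cv$, so its trace on $V_i$ is $c$. It acts by zero on $V_j$ for $j\neq i$. We conclude that $f$ is the character of $\bigoplus_iV_i^{\oplus f(e_i)}$.
\end{proof}

\section{Isolating Subgroups}\label{sec:isolating}

This section concerns actual representations.

\begin{definition}
Let $V$ be a finite dimensional semisimple module over a group $K$, and let $U$ be an irreducible constituent of $V$. A subgroup $H\subset K$ \textbf{isolates} $U$ if some element of $\CC H$ acts as a projector of rank one on $U$ and as zero on every constituent of $V$ not isomorphic to $U$.
\end{definition}

\begin{theorem}\label{th:isolate}
If $\dim V=n$, every constituent of $V$ is isolated by a subgroup with at most $\lceil\log_2n\rceil+4$ generators.
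\end{theorem}

We do not require $U$ to remain irreducible on $H$. That would be too expensive: an extraspecial group of order $2^{2m+1}$ needs $2m$ generators, and its irreducible representation of dimension $2^m$ is reducible on every proper subgroup.

\subsection{Reduction to compact groups}
Let $G$ be the Zariski closure of the image of $K$ in $GL(V)$. It has a faithful semisimple module, so it is reductive, possibly disconnected. A maximal compact subgroup $G_c\subset G$ is therefore Zariski dense in $G$, see \cite{OV}. The groups $K$, $G$ and $G_c$ have the same linear span in $\End V$, and hence the same constituents.

\begin{lemma}\label{lem:compact}
If $U$ is isolated by a subgroup of $G_c$ with $j$ generators, then it is isolated by a subgroup of $K$ with at most $j$ generators.
\end{lemma}

\begin{proof}
Let $V_0$ be the direct sum of one copy of each constituent. By assumption, there are a tuple $g\in G_c^j$ and a linear combination $P$ of group words in $j$ letters such that $P(g)$ acts on $V_0$ as a rank one projector with image in $U$.

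Let $\Omega\subset G^j$ be the set of tuples $h$ such that some eigenvalue of $P(h)$ on $U$ is a simple root of the characteristic polynomial of $P(h)$ on $V_0$. This set is constructible by Chevalley's theorem. By continuity of roots it contains a Euclidean neighbourhood of $g$. Hence it contains a nonempty Zariski open subset of $G^j$, and so it contains a tuple $h$ coming from $K$. The spectral projector of $P(h)$ on $V_0$ at the simple root is a polynomial in $P(h)$. It has rank one on $U$ and vanishes on the other constituents.
\end{proof}

\subsection{Fixed vectors of a random element}
Let $L$ be a compact Lie group and $M$ a finite dimensional unitary $L$-module. We write $\EE$ for the mean value over $y\in L$ with respect to the Haar probability measure. The first of the following estimates is the familiar averaging argument for fixed spaces, compare \cite{IKMM}.

\begin{lemma}\label{lem:moments}
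Let $E\subset M$ be a subspace of dimension $u$ orthogonal to $M^L$, and let $u'=\dim(E\cap M^y)$. Then
\begin{equation}\label{eq:half}
\EE\,u'\leq\frac u2.
\end{equation}
If $M$ is irreducible of dimension $m$, then also
\begin{equation}\label{eq:moments}
\EE\,u'\leq\frac{u^2}m,\qquad\qquad\EE\,(u')^3\leq\frac18\Big(u^3+\frac{4u^2}m\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projector onto $E$ and $\tau=\operatorname{Re}\Tr(Py)$. Then $|\tau|\leq u$, and $\EE\,\tau=0$ because $E\perp M^L$. Computing the trace in an orthonormal basis of $E$ which extends one of $E\cap M^y$, we get $\tau\geq u'-(u-u')$. Thus $u'\leq(u+\tau)/2$, which gives (\ref{eq:half}).

Let $M$ be irreducible. The square of the Hilbert--Schmidt norm of $PyP$ equals $\Tr(PyPy^{-1})$ and is at least $u'$. By Schur's lemma, $\EE\,yPy^{-1}=(u/m)\,\mathrm{Id}$. This gives the first inequality in (\ref{eq:moments}). By the orthogonality relations, $\EE\,\tau^2\leq\EE\,|\Tr(Py)|^2=u/m$. Since $\tau^3\leq u\tau^2$, we obtain
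\[
8\,\EE\,(u')^3\leq\EE\,(u+\tau)^3\leq u^3+4u\,\EE\,\tau^2\leq u^3+\frac{4u^2}m.\qedhere
\]
\end{proof}

\subsection{Primitive representations}
An irreducible representation of $L$ is \emph{primitive} if it is not induced from a proper open subgroup. For finite primitive linear groups, logarithmic bounds on the number of generators were obtained in \cite{LMM,HR} using the classification of finite simple groups. We only need to generate an irreducible subgroup, and for this there is a direct argument which gives the coefficient one.

\begin{lemma}\label{lem:index}
Let $W$ be a primitive representation of $L$. The stabilizer in $L$ of a nonscalar element of $\End W$ has index at least four, possibly infinite.
\end{lemma}

\begin{proof}
Let $N_0\subset N_1$ be open normal subgroups of $L$ such that $N_1/N_0$ is cyclic and $N_1$ is irreducible on $W$. We claim that $N_0$ is irreducible on $W$. By Clifford's theorem and primitivity, the restriction of $W$ to $N_0$ is isotypic, so $\End_{N_0}W$ is the algebra of $r\times r$ matrices for some $r$. A generator of $N_1/N_0$ acts on this algebra by an automorphism, necessarily inner, with fixed subalgebra $\End_{N_1}W=\CC$. The centralizer of an $r\times r$ matrix has dimension at least $r$, so $r=1$.

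A closed subgroup of index at most three contains an open normal subgroup $N$ such that $L/N$ embeds in the symmetric group on three letters. Applying the claim at most twice, we see that $N$ is irreducible on $W$. Hence it commutes only with scalars.
\end{proof}

\begin{proposition}\label{prop:primitive}
Let $W$ be a primitive representation of $L$ of dimension $d$. Then $W$ is irreducible on some subgroup of $L$ with at most $\lceil\log_2(7d)\rceil$ generators.
\end{proposition}

\begin{proof}
Choose $y_1,y_2,\dots\in L$ independently at random. Let $M$ be a nontrivial irreducible submodule of $\End W$ of dimension $m$, and let $u_j$ be the dimension of the subspace of $M$ fixed by $y_1,\dots,y_j$. In particular, $u_0=m$. We will show that
\begin{equation}\label{eq:survival}
\operatorname{Prob}(u_j>0)\leq49\,m\,4^{-j}.
\end{equation}
For given $y_1,\dots,y_j$, Lemma \ref{lem:moments} applies with $u=u_j$ and $u'=u_{j+1}$.

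Suppose first that $m\geq8$, and put $\varphi(u)=u+16u^3/m^2$. For $u\geq1$ we have $4u^2/m\leq u^3/2$, so (\ref{eq:moments}) gives
\[
\EE\,\varphi(u')\leq\frac{u^2}m+\frac{3u^3}{m^2}\leq\frac u4+\frac{4u^3}{m^2}=\frac{\varphi(u)}4.
\]
Here the second inequality is $u(u/m-1/2)^2\geq0$. For $u=0$ the estimate is trivial. By induction, the mean value of $\varphi(u_j)$ is at most $4^{-j}\varphi(m)=17\,m\,4^{-j}$, and (\ref{eq:survival}) follows.

Now suppose that $m\leq7$. We claim that $\EE\,(u')^3\leq u^3/4$. For $um\geq4$ this follows from (\ref{eq:moments}). If $0<um\leq3$, then $u=1$ because $u\leq m$. In this case $\EE\,(u')^3$ is the measure of the stabilizer of a nonzero vector of $M$, which is at most $1/4$ by Lemma \ref{lem:index}. Hence the mean value of $u_j^3$ is at most $m^34^{-j}\leq49\,m\,4^{-j}$, and (\ref{eq:survival}) follows again.

Decompose $\End W$ into $\CC$ and nontrivial irreducible modules of total dimension $d^2-1$, and sum (\ref{eq:survival}) over the latter. The probability that $y_1,\dots,y_j$ commute with a nonscalar endomorphism is at most $49(d^2-1)4^{-j}$, which is less than one if $2^j\geq7d$. A unitary representation with scalar commutant is irreducible.
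\end{proof}

\subsection{The proof of Theorem \ref{th:isolate}}

\begin{proof}
By Lemma \ref{lem:compact} it suffices to find the subgroup in $G_c$. Write $U\simeq\Ind_L^{G_c}W$, where $L$ is an open subgroup of $G_c$ and $d=\dim W$ is as small as possible. Then $W$ is irreducible and primitive. By Frobenius reciprocity, for a constituent $U'$ of $V$,
\begin{equation}\label{eq:reciprocity}
\dim\Hom_L(W,U')=\begin{cases}1,&U'\simeq U,\\0,&U'\not\simeq U.\end{cases}
\end{equation}

Proposition \ref{prop:primitive} gives a subgroup $H_0\subset L$ with at most $\lceil\log_2(7d)\rceil$ generators which is irreducible on $W$. Then $\dim\Hom_{H_0}(W,V)\leq n/d$, so the orthogonal complement $E$ of $\Hom_L(W,V)$ in $\Hom_{H_0}(W,V)$ has dimension less than $n/d$. By (\ref{eq:half}), applied to $M=\Hom(W,V)$, there is an element of $L$ whose fixed subspace in $E$ has at most half the dimension of $E$. We adjoin it to $H_0$ and repeat. After at most $\lceil\log_2(n/d)\rceil$ steps we obtain a subgroup $H\subset L$ containing $H_0$ such that
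\[
\Hom_H(W,V)=\Hom_L(W,V).
\]

By (\ref{eq:reciprocity}), the irreducible $H$-module $W$ occurs once in $U$ and does not occur in the other constituents of $V$. The $H$-module $V$ is unitary, hence semisimple. Therefore $\CC H$ contains an element which acts as a rank one projector on $W$ and as zero on the irreducible $H$-submodules of $V$ not isomorphic to $W$. Thus $H$ isolates $U$. Finally,
\[
d(H)\leq\lceil\log_2(7d)\rceil+\lceil\log_2(n/d)\rceil<\log_2n+5,
\]
so $d(H)\leq\lceil\log_2n\rceil+4$.
\end{proof}

\section{Gluing Construction}\label{sec:gluing}

We return to the notation of Section \ref{sec:local}.

\subsection{Cutting an idempotent}

\begin{proposition}\label{prop:gluing}
Let $f$ be a $(j+3)$-local character on $\Gamma$. Suppose that for each subgroup $K$ with $d(K)\leq j+2$, every constituent of $V_K$ is isolated by a subgroup of $K$ with at most $j$ generators. Then $f$ is a character.
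\end{proposition}

\begin{proof}
We prove that for every subgroup $H$ with $d(H)\leq j$, every nonzero idempotent $e\in A_H$ belongs to $\fa$. The case $e=1$ then completes the proof by Proposition \ref{prop:criterion}. We use induction on the positive integer $f(e)$, for all $H$ simultaneously.

If $e$ is elementary there is nothing to prove. Otherwise Lemma \ref{lem:test} gives $x,y\in\Gamma$ such that the idempotent $\rho_K(e)$ is not primitive, where $K=\langle H,x,y\rangle$. Since $d(K)\leq j+2$, Lemma \ref{lem:nilpotent} applies to $K$. Let $m_U$ be the multiplicity of a constituent $U$ in $V_K$, and let $r_U$ be the rank of $e$ on $U$. Then
\[
f(e)=\sum_Ur_Um_U,\qquad\qquad\sum_Ur_U\geq2.
\]
In particular, $m_U<f(e)$ whenever $r_U>0$.

For each such $U$ choose an isolating subgroup $H_U\subset K$ with $d(H_U)\leq j$. It need not contain $H$. Some element $a\in A_{H_U}$ maps to a primitive idempotent in the factor $\End U$ of $S_K$. By Lemma \ref{lem:nilpotent}(2) for the group $K$, a polynomial in $a$ is an idempotent $e_U\in A_{H_U}$ with the same image. We have $f(e_U)=m_U<f(e)$, so $e_U\in\fa$ by induction.

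The ideal of $S_K$ generated by the elements $\rho_K(e_U)$ is the product of the factors $\End U$ with $r_U>0$. It contains $\rho_K(e)$. Hence $e\in\fa+N_K$, and $e\in\fa$ by Lemma \ref{lem:nilpotent}(3).
\end{proof}

\subsection{The proof of the bounds (\ref{eq:main})}

\begin{proof}
By Theorem \ref{th:isolate}, the isolation hypothesis of Proposition \ref{prop:gluing} always holds with $j=\lceil\log_2n\rceil+4$. This proves the upper bound.

For the lower bound let $l=\lfloor\log_2n\rfloor$ and $\Gamma=(\ZZ/2\ZZ)^{l+1}$. Put $f(1)=n$ and $f(g)=n-2^l$ for $g\neq1$. A subgroup $H$ with $d(H)\leq l$ has order dividing $2^l$. The restriction of $f$ to $H$ is the character of the sum of $2^l/|H|$ copies of the regular representation and $n-2^l$ copies of the trivial one. Thus $f$ is an $l$-local character. Its inner product with a nontrivial linear character of $\Gamma$ equals $1/2$, so it is not a character.
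\end{proof}

\begin{remark}
For monoids $n$ generators do not suffice. Take the monoid $\{1,0,\varepsilon_0,\dots,\varepsilon_n\}$, where the $\varepsilon_i$ are pairwise orthogonal idempotents, and put $f(1)=n$, $f(0)=0$, $f(\varepsilon_i)=1$. A submonoid with $n$ generators omits some $\varepsilon_i$, and on it $f$ is realized by diagonal matrix units. A representation of the whole monoid with trace $f$ would give $n+1$ orthogonal idempotents of rank one on $\CC^n$.
\end{remark}

\section{Special Cases}\label{sec:special}

In the first two subsections we show that $k(n)\leq n$ for all $n\geq2$, which completes the proof of Theorem \ref{th:main}. We use the converse to the Frobenius identity in the following form.

\begin{theorem}[\cite{Pr87,Ta,Ro}]\label{th:pseudo}
Let $B$ be an associative unital $\CC$-algebra and $t:B\to\CC$ a linear function such that $t(ab)=t(ba)$ and $t(1)=r$ is a positive integer. If $t$ satisfies the identity (\ref{eq:Frobenius}) in $r+1$ variables, then it is the trace of a semisimple $r$-dimensional representation of $B$.
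\end{theorem}

\subsection{Degree two}
For $SL(2)$ this case is Luo's theorem \cite{Luo1}. Let $f$ be a $2$-local character of degree two. The determinant $\delta(g)=(f(g)^2-f(g^2))/2$ is multiplicative, since this is checked on pairs of elements. The Cayley--Hamilton theorem on the modules $V_{\langle g,h\rangle}$ shows that $f(g)-g=\delta(g)g^{-1}$ in $A$. Hence
\[
f(gh)-gh=(f(h)-h)(f(g)-g)
\]
in $A$ for all $g,h\in\Gamma$. Multiplying by a third element and applying $f$ gives (\ref{eq:Frobenius}) for $n=2$. By Theorem \ref{th:pseudo}, $f$ is a character.

\subsection{Degree at least three}
Let $f$ be an $n$-local character of degree $n\geq3$. The characteristic polynomial of $g\in\Gamma$ on $V_K$ is the same for all subgroups $K\ni g$ with $d(K)\leq n$, so we can speak of the eigenvalues of $g$. For each eigenvalue $\lambda$ there is a polynomial $e_\lambda(g)$ in $g$ which acts on all these modules as the projector onto the generalized eigenspace. The elements $e_\lambda(g)$ are idempotents in $A$ with sum $1$, and $f(e_\lambda(g))$ is the multiplicity of $\lambda$.

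\begin{lemma}\label{lem:small}
If $\lambda$ has multiplicity $r\leq n-2$, then $e=e_\lambda(g)$ belongs to $\fa$.
\end{lemma}

\begin{proof}
For $x_0,\dots,x_r\in\Gamma$ the group $K=\langle g,x_0,\dots,x_r\rangle$ has at most $n$ generators, and $e$ has rank $r$ on $V_K$. So $f$ satisfies the Frobenius identity on the $r+1$ elements $ex_ie$. By multilinearity it does so on the algebra $B=eAe$. By Theorem \ref{th:pseudo}, $f|_B$ is the trace of a semisimple representation. This representation is faithful, because the form $f(ab)$ is nondegenerate on $B$. Thus $B$ is a finite product of matrix algebras. Each primitive idempotent $e'\in B$ has positive integral trace and satisfies $e'Ae'=e'Be'=\CC e'$. Therefore $e$ is a sum of elementary idempotents.
\end{proof}

\begin{lemma}\label{lem:reflections}
Suppose that every element of $\Gamma$ has an eigenvalue of multiplicity at least $n-1$, and let $d(K)\leq3$. Then all constituents of $V_K$ are one-dimensional. If $n\geq4$, there are at most two distinct constituents.
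\end{lemma}

\begin{proof}
The condition on eigenvalues is Zariski closed, so it holds on the compact group $G_c\subset GL(V_K)$ of Section \ref{sec:isolating}. Every nonscalar element of $G_c$ is then a scalar multiple of a unitary reflection, that is, of a unitary operator $s$ such that the image of $s-1$ is a line.

Suppose that two of these reflections $s,t$ have distinct lines, spanning a plane $\Pi$. If $stv=v$, then $tv-v=s^{-1}v-v$ lies on both lines, so $v$ is fixed by $s$ and $t$. The fixed space of $st$ is therefore $\Pi^\perp$, of dimension $n-2$. Since $st$ has an eigenvalue of multiplicity at least $n-1$, we must have $n=3$, and $st$ is scalar on $\Pi$. Then $s$ and $t$ commute. Reflections with the same line also commute, so $G_c$ is abelian. For $n\geq4$ all the reflections have the same line, and $G_c$ acts by scalars on its orthogonal complement.
\end{proof}

\begin{proposition}
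An $n$-local character of degree $n\geq3$ is a character.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:criterion} it is enough to show that $1\in\fa$. If all eigenvalues of some $g$ have multiplicity at most $n-2$, this follows from Lemma \ref{lem:small}. Otherwise Lemma \ref{lem:reflections} applies.

Suppose first that $V_K$ has at most two distinct constituents whenever $d(K)\leq3$. Choose $g\in\Gamma$ with two distinct eigenvalues if there is such an element, and put $g=1$ if there is none. In either case, for any $K=\langle g,x,y\rangle$ the distinct constituents of $V_K$ take distinct values at $g$. So each $e_\lambda(g)$ is primitive in $S_K$. By Lemma \ref{lem:test} these idempotents are elementary, and $1\in\fa$.

In the remaining case $n=3$, and some $V_K$ is a sum of three distinct linear characters $\chi_1,\chi_2,\chi_3$. A group is not a union of two proper subgroups. Hence for $i=1,2$ there is $g_i\in K$ for which $\chi_i(g_i)$ is a simple eigenvalue. The three characters remain distinct on $H=\langle g_1,g_2\rangle$, so there is also $g_3\in H$ for which $\chi_3(g_3)$ is a simple eigenvalue. The three corresponding idempotents $e_1,e_2,e_3\in A_H$ belong to $\fa$ by Lemma \ref{lem:small}, and $\rho_H(e_1+e_2+e_3)=1$. Since $d(H)\leq2=n-1$, Lemma \ref{lem:nilpotent}(3) gives $1\in\fa$.
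\end{proof}

\subsection{Eigenvalues without torsion}

\begin{proposition}
Let $f$ be a $5$-local character of any degree. Suppose that for every $g\in\Gamma$ the eigenvalues of $g$ on $V_{\langle g\rangle}$ generate a torsion free subgroup of $\CC^\times$. Then $f$ is a character.
\end{proposition}

\begin{proof}
Let $d(K)\leq4$ and $g\in K$. The Zariski closure of the cyclic group generated by $\rho_K(g)$ is the product of a connected unipotent group and a diagonalizable group. The character group of the latter is the group generated by the eigenvalues of $g$, so this closure is connected. It follows that the Zariski closure $G$ of $\rho_K(K)$ is connected, and so is $G_c$. A compact connected Lie group has a dense subgroup with two generators \cite{Au}, and a dense subgroup isolates every constituent. By Lemma \ref{lem:compact} we can apply Proposition \ref{prop:gluing} with $j=2$.
\end{proof}

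\section{Conclusion}

\subsection{The additive constant}
Theorem \ref{th:main} gives $k(2)=2$ and $k(n)=\log_2n+O(1)$. It does not give the exact value of $k(n)$ for $n\geq3$. We know no example in which the lower bound in (\ref{eq:main}) is exceeded. The first undecided case is whether $k(3)$ equals two or three.

\subsection{Other coefficients and other groups}
The upper bounds hold over any algebraically closed field of characteristic zero, for example over $\overline{\mathbb Q}_\ell$. Indeed, Theorem \ref{th:pseudo} is valid over such fields, each instance of (\ref{eq:Frobenius}) involves a finitely generated subgroup, and the values of $f$ on this subgroup generate a countable field, which embeds in $\CC$. Our argument does not cover positive characteristic, where one should work with determinants \cite{Ch}, or coefficient rings with nilpotents. It would also be interesting to find the analogue of $k(n)$ for the pseudocharacters of \cite{La} with values in a simple algebraic group.

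\end{document}
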